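\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf k}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Uh}{U_{\frac12}}
\newcommand{\Jhalf}{J\text{\rm-mod}_{\frac12}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}

\begin{document}

\title{Koszulity of special envelopes of Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashuba and Serganova proved that the special modules over a finite-dimensional Jordan algebra $J$ with $\Rad^2J=0$ are the modules over a finite-dimensional Koszul algebra. We give a short proof, based on the fact that the product of two radical elements is central in the special envelope of $J$. It needs neither Lie algebras nor the lists of simple Jordan algebras and bimodules, and it also yields the quiver with relations.
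\end{abstract}

\maketitle

\section{Introduction}

A representation of a Jordan algebra $J$ is called {\it special} if it turns the Jordan product into the anticommutator of operators. For unital $J$, the special modules on which the unit acts by $\frac12$ form a category $\Jhalf$. This is the category of modules over an associative algebra $\Uh(J)$, the unital special envelope of $J$.

If $J$ is finite-dimensional and semisimple, then so is $\Uh(J)$, by the work of Jacobson \cite{Jac1,Jac2}. The next case is $\Rad^2J=0$. Kashuba, Ovsienko and Shestakov showed in \cite{KOSh} that for algebras of matrix type this condition passes to $\Uh(J)$, and in \cite{KOSh2} they treated algebras whose semisimple part is a sum of copies of the ground field. In general the radical of $\Uh(J)$ has arbitrarily large nilpotency index. For instance, if $J$ is obtained by adjoining a unit to a space $W$ with zero product, then $\Uh(J)$ is the exterior algebra $\Lambda(W)$.

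Kashuba and Serganova \cite[Theorem 4.21]{KS} proved that for every finite-dimensional $J$ with $\Rad^2J=0$, over an algebraically closed field of characteristic zero, $\Jhalf$ is equivalent to the category of modules over a finite-dimensional graded Koszul algebra. They pass to the universal central extension of the Tits--Kantor--Koecher algebra of $J$ and use the lists of simple Lie algebras and modules with short gradings. They then construct the projective modules for several families of building blocks and check Koszulity for each family.

In this paper we prove their theorem directly from the defining relations of $\Uh(J)$, in any characteristic other than $2$; see Theorem~\ref{main}. From Jordan theory we take only the Wedderburn principal theorem and complete reducibility, both of which are also used in \cite{KS}. Our main tool is the centrality of $xy$ in $\Uh(J)$ for $x,y\in\Rad J$. It shows that the only thing one has to know about a simple summand of the radical is whether it is one-dimensional. The one-dimensional summands produce exterior algebras. All the others lie in the sum of the left and right annihilators of $\Rad\Uh(J)$, and for Koszulity their relations never have to be computed. The proof is complete at the end of Section~\ref{sec-main}. In Section~\ref{sec-blocks} we read off the quiver and its relations.

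Several ingredients come from earlier work. The division into building blocks and the use of Segre products are taken from \cite{KS}, where the one-dimensional summands appear as ``singular'' components. Centrality of $xy$ is an instance of the classical formula expressing a double commutator as a Jordan associator; its Lie-theoretic counterparts are \cite[Lemmas 4.1 and 4.10]{KS}. Our treatment of Segre products and the splitting of syzygies in the last step adapt the standard arguments for Segre and fibre products of Koszul algebras, cf.\ \cite[Chapter 3]{PP}.

\section{Jordan algebras and their special envelopes}

Throughout, $\kk$ is an algebraically closed field of characteristic different from $2$, and $J$ is a finite-dimensional Jordan algebra with unit $e$ whose radical $\R$ satisfies $\R\circ\R=0$. The unit is no restriction: special modules over any Jordan algebra are the same as special modules over its unital hull on which the new unit acts by $\frac12$. We use the following classical results.

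\begin{thm}[{\cite[Chapter VII]{jj}; in characteristic zero \cite{Pen,Jac1}}]\label{classical}
\leavevmode
\begin{enumerate}
\item There is a semisimple subalgebra $\I\subset J$ such that $J=\I\oplus\R$.
\item Every finite-dimensional Jordan bimodule over $\I$ is completely reducible.
\end{enumerate}
\end{thm}

Note that $e\in\I$. Indeed, the $\R$-component $x$ of $e$ satisfies $x\circ\I=0$, so $x=x\circ e=0$.

An object of $\Jhalf$ is given by a linear map $\rho$ with $\rho(a\circ b)=\rho(a)\rho(b)+\rho(b)\rho(a)$ and $\rho(e)=\frac12$. Using the operators $2\rho(a)$ as generators, we present $A=\Uh(J)$ as the associative algebra generated by the vector space $J$ with relations
\begin{equation}\label{rel}
ab+ba=2\,a\circ b\quad(a,b\in J),\qquad e=1.
\end{equation}
The map $J\to A$ need not be injective, but we denote elements of $J$ and their images by the same letters. Juxtaposition always means the product in $A$. By \eqref{rel}, $A$ is spanned by the strictly increasing monomials in an ordered basis of $J$, so $\dim A<\infty$.

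We grade $A$ by placing $\I$ in degree $0$ and $\R$ in degree $1$. Then $B:=A_0$ is $\Uh(\I)$. A $B$-module is a Jordan $\I$-bimodule with the same submodules, so $B$ is semisimple by Theorem~\ref{classical}. Thus $B$ is a product of matrix algebras. By \eqref{rel}, elements of $\R$ anticommute in $A$, and
\begin{equation}\label{move}
BM=MB\quad\text{for every $\I$-subbimodule }M\subset\R.
\end{equation}
In particular, $A_+:=\bigoplus_{n>0}A_n=A\R=\R A$.

For a graded $A$-module $M$ generated in degree $d$, put
$$\Omega M=\ker(A\otimes_BM_d\to M).$$
Since $B$ is semisimple, the map here is the projective cover of $M$. The module $M$ is {\it linear} if $\Omega^iM$ is generated in degree $d+i$ for all $i$. Equivalently, $M$ has a graded projective resolution whose $i$-th term is generated in degree $d+i$. The algebra $A$ is {\it Koszul} if $B=A/A_+$ is linear, see \cite{BGS}. The same definitions apply to any non-negatively graded algebra with semisimple part of degree zero.

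\section{Category $\Jhalf$ and the Koszul property}\label{sec-main}

By Theorem~\ref{classical} there is a decomposition of $\I$-bimodules
$$\R=\R^{(0)}\oplus\R^{(1)}\oplus\dots\oplus\R^{(r)},$$
where $\R^{(0)}$ is a sum of simple bimodules of dimension greater than one, and the other terms are the isotypic components of the one-dimensional bimodules. Thus for $t\geq1$ we have $a\circ w=\lambda_t(a)w$ for $a\in\I$, $w\in\R^{(t)}$, with distinct linear forms $\lambda_t$. We will use the following remark twice.
\begin{itemize}
\item[$(*)$] Let $f$ be a linear map from $\R^{(s)}$ to a vector space, and suppose that $f(a\circ x)=\lambda(a)f(x)$ for a linear form $\lambda$ on $\I$. Then $f=0$, unless $s\geq1$ and $\lambda=\lambda_s$.
\end{itemize}
Indeed, $\ker f$ is a subbimodule, and $\I$ acts on the quotient by the scalars $\lambda(a)$.

\begin{lem}\label{central}
For $x,y\in\R$ the element $xy$ is central in $A$, and $(a\circ x)y=x(a\circ y)$ for all $a\in J$.
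\end{lem}
\begin{proof}
Since $\R$ is an ideal of $J$ and its elements anticommute in $A$,
$$[a,xy]=(ax+xa)y-x(ay+ya)=2(a\circ x)y+2(a\circ y)x.$$
The left side is skew-symmetric in $x,y$ and the right side is symmetric. Hence both are zero.
\end{proof}

Let $N^{(t)}$ be the ideal of $A$ generated by $\R^{(t)}$.

\begin{lem}\label{split}
We have $A_+=N^{(0)}\oplus\dots\oplus N^{(r)}$, and $N^{(s)}N^{(t)}=0$ for $s\neq t$.
\end{lem}
\begin{proof}
Let $s<t$ and $w\in\R^{(t)}$. By Lemma~\ref{central}, $(a\circ x)w=\lambda_t(a)xw$ for $a\in\I$, $x\in\R^{(s)}$. So $(*)$ gives $\R^{(s)}\R^{(t)}=0$, and by anticommutativity $\R^{(t)}\R^{(s)}=0$. By \eqref{move} it follows that $N^{(t)}=\sum_{n\geq1}B(\R^{(t)})^n$ for every $t$, and that distinct $N^{(t)}$ annihilate each other. Their sum is $A_+$. It is direct because the relations \eqref{rel} are homogeneous in each $\R^{(t)}$ separately.
\end{proof}

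The {\it building blocks} of $A$ are the algebras
$$A^{(t)}=B\oplus N^{(t)}\simeq A\Big/\sum_{s\neq t}N^{(s)}=\Uh(\I\oplus\R^{(t)}).$$
We start with $t=0$. Let $\eps$ be the sum of the units of the one-dimensional simple factors of $B$. It is a central idempotent of $B$.

\begin{lem}\label{key}
We have $\eps\R^{(0)}\eps=0$ and $(1-\eps)\R^{(0)}\R=0$.
\end{lem}
\begin{proof}
Let $c,c'$ be units of one-dimensional factors of $B$, and let $\chi,\chi'$ be the corresponding characters. Then $c(a\circ x)c'=\frac12(\chi(a)+\chi'(a))\,cxc'$ for $a\in\I$, $x\in\R$. By $(*)$ we get $c\R^{(0)}c'=0$, which proves the first equality.

Now let $c$ be the unit of a factor $cB\simeq M_n(\kk)$ with $n>1$. As for any algebra containing a matrix algebra with the same unit, $cAc=cB\otimes K$, where $K$ is the centralizer of $cB$ in $cAc$. Fix $y\in\R$ and a linear form $\kappa$ on $K$. By Lemma~\ref{central}, $cxy\in K$ for all $x\in\R$, so we can define $\varphi(x)=\kappa(cxy)$. We claim that $\ker\varphi$ is a subbimodule of $\R$.

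For $a\in\I$ and $x\in\R$, the element $axa$ is the image of $x'=2a\circ(a\circ x)-(a\circ a)\circ x\in\R$. Thus $2a(a\circ x)=a^2x+x'$ in $A$. Multiply by $c$ on the left and by $y$ on the right, and apply $1\otimes\kappa$. We obtain, in $cB$,
$$2\varphi(a\circ x)\,ca=\varphi(x)\,ca^2+\varphi(x')\,c.$$
So if $\varphi(x)=0$, then $\varphi(a\circ x)=0$ for every $a$ such that $ca\notin\kk c$. Since $c\I$ generates $cB\neq\kk c$, these $a$ form the complement of a proper subspace of $\I$, and therefore span $\I$. This proves the claim.

A subbimodule of codimension at most one contains $\R^{(0)}$. Since $y$ and $\kappa$ were arbitrary, $c\R^{(0)}\R=0$. Summing over $c$ gives the second equality.
\end{proof}

Consider the $B$-bimodules $E=B\R^{(0)}=\R^{(0)}B$, $\ Y=\eps E$ and $Z=(1-\eps)E$.

\begin{Cor}\label{ann}
We have $ZA_+=0$, $\ A_+Y=0$ and $N^{(0)}=Y\oplus AZ$.
\end{Cor}
\begin{proof}
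By Lemma~\ref{key}, $ZA_+=B(1-\eps)\R^{(0)}\R A=0$ and $Y\subset E(1-\eps)$. Since $\R\R^{(0)}=\R^{(0)}\R$ is central, $A_+Y\subset A\R\R^{(0)}(1-\eps)B=0$. Finally, $N^{(0)}=AE=Y+AZ$. The sum is direct because $Y$ lies in degree one and $(AZ)_1=Z$.
\end{proof}

Next let $t\geq1$, and put $W=\R^{(t)}$, $\lambda=\lambda_t$. Let $T_1$ be the $B$-bimodule with one generator $\tau$ and relations $a\tau+\tau a=2\lambda(a)\tau$, $a\in\I$. Let $T=\bigoplus_{n\geq0}T_n$ be its tensor algebra over $B$.

\begin{lem}\label{segre}
For $t\geq1$ the algebra $A^{(t)}$ is the Segre product $\bigoplus_n\Lambda^n(W)\otimes T_n$, and it is Koszul.
\end{lem}
\begin{proof}
The algebra $A^{(t)}$ is generated by $B$ and $W$ with relations $aw+wa=2\lambda(a)w$ and $w^2=0$. The relations of the first kind define the tensor algebra of the $B$-bimodule $W\otimes T_1$, namely $\bigoplus_nW^{\otimes n}\otimes T_n$, with $w$ corresponding to $w\otimes\tau$. Since $T_1=B\tau=\tau B$, we have $T_2=B\tau^2$. Hence the elements $w^2$ generate the bimodule $\operatorname{span}\{w\otimes w\}\otimes T_2$, and the first assertion follows.

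The functor $F\mapsto\bigoplus_nF_n\otimes T_n$, from non-negatively graded $\Lambda(W)$-modules to graded $A^{(t)}$-modules, is exact and sends $\kk$ to $B$. If $V$ is a vector space in degree $i$, it sends $\Lambda(W)\otimes V$ to
$$\bigoplus_{n\geq i}\Lambda^{n-i}(W)\otimes V\otimes T_n=A^{(t)}\otimes_B(V\otimes T_i),$$
which is projective and generated in degree $i$. So it takes the usual linear free resolution of $\kk$ over $\Lambda(W)$ to a linear resolution of $B$.
\end{proof}

\begin{thm}\label{main}
Let $J$ be a finite-dimensional unital Jordan algebra with $\Rad^2J=0$. Then $A=\Uh(J)$ is a finite-dimensional graded Koszul algebra, and so is its basic (pointed) algebra $\mathcal A$. The category $\Jhalf$ is equivalent to the category of $\mathcal A$-modules.
\end{thm}
\begin{proof}
By Lemma~\ref{split} and Corollary~\ref{ann},
\begin{equation}\label{summands}
A_+=Y\oplus AZ\oplus N^{(1)}\oplus\dots\oplus N^{(r)}.
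\end{equation}
Each summand is a left ideal generated in degree one, and a right $B$-module. Call a finite-dimensional graded $A$-module $M$ {\it elementary of degree $d$} if it is generated in degree $d$ and one of the following holds:
\begin{enumerate}
\item[(a)] $M$ is annihilated by all summands of \eqref{summands} other than $N=Y$;
\item[(b)] for some $t\geq1$, $M$ is annihilated by all summands other than $N=N^{(t)}$, and is linear over $A^{(t)}$.
\end{enumerate}
Every summand $N'$ of \eqref{summands} is elementary of degree one. Indeed, $Y$ and $AZ$ satisfy (a) by Lemma~\ref{split} and Corollary~\ref{ann}, while $N^{(t)}$ satisfies (b) by Lemmas~\ref{split} and~\ref{segre}.

Let $M$ be elementary of degree $d$, with $N$ as in (a) or (b). Then
$$\Omega M=\ker(N\otimes_BM_d\to M)\ \oplus\bigoplus_{N'\neq N}N'\otimes_BM_d.$$
All terms on the right are elementary of degree $d+1$. The first one is concentrated in degree $d+1$ in case (a), and is the syzygy of $M$ over $A^{(t)}$ in case (b). Each $N'\otimes_BM_d$ is a direct summand of a sum of copies of $N'$ shifted by $d$, because $B$ is semisimple.

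Since $B$ is elementary of degree zero, $\Omega^iB$ is by induction a direct sum of elementary modules of degree $i$. Hence $A$ is Koszul.

Choose one primitive idempotent in each simple factor of $B$, and let $p$ be their sum. Then $\mathcal A=pAp$ and $BpB=B$, so $M\mapsto pM$ is an equivalence from $A$-modules to $\mathcal A$-modules. It preserves gradings and sends $A\otimes_BV$ to $\mathcal A\otimes_{pBp}pV$. Thus it takes a linear resolution of the summand $Bp$ of $B$ to a linear resolution of $\mathcal A_0=pBp$.
\end{proof}

In \cite{KS} the theorem is phrased for a category $\mathcal S_{\frac12}$ of modules over the central extension of the Tits--Kantor--Koecher algebra. That category is equivalent to the category of finite-dimensional objects of $\Jhalf$ by \cite[Proposition 2.1]{KS2}, so Theorem~\ref{main} gives this form of the statement as well.

\section{Quivers of the building blocks}\label{sec-blocks}

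In this section we recover the description of $\mathcal A$ by a quiver with relations, given in Proposition~4.16, Lemma~4.17 and Proposition~4.20 of \cite{KS}. We state it uniformly in $\I$ and $\R$, and do not reproduce the tables of \cite{KS} which specialize it to each simple algebra.

Sorting the relations \eqref{rel} by degree, we see that $A_1$ is the $B$-bimodule generated by $\R$ with relations $ax+xa=2\,a\circ x$, and that
\begin{equation}\label{quadratic}
A=T_B(A_1)/(x\otimes x,\ x\in\R),
\end{equation}
where $T_B$ denotes the tensor algebra over $B$. Hence $\mathcal A$ is the quotient of the path algebra $p\,T_B(A_1)\,p$ by relations of length two.

The vertices of the quiver are the simple $B$-modules $L$, up to isomorphism. Let $p_L$ be the corresponding summands of $p$. The space of arrows $L\to L'$ of {\it color} $t$ is $p_{L'}B\R^{(t)}p_L$. By the presentation of $A_1$, its dimension is
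$$\dim\Hom_{\I}\bigl(\R^{(t)},\Hom_\kk(L,L')\bigr),\qquad\text{where }a\circ f=\tfrac12(af+fa).$$
By Lemma~\ref{split}, arrows of different colors have zero product, and the remaining relations are those of the separate blocks.

\subsection{Blocks with one-dimensional summands}

\begin{prop}
Let $t\geq1$ and $W=\R^{(t)}$. Then $pA^{(t)}p$ is a product of algebras of three kinds: $\kk$; the exterior algebra $\Lambda(W)$; and the algebra with two vertices, arrows $\alpha_w:1\to2$ and $\beta_w:2\to1$ depending linearly on $w\in W$, and relations $\alpha_w\beta_w=\beta_w\alpha_w=0$ for all $w\in W$.
\end{prop}
\begin{proof}
By Lemma~\ref{segre}, $pA^{(t)}p$ is the Segre product of $\Lambda(W)$ and the path algebra $pTp$. In the quiver of the latter, the number of arrows $L\to L'$ is the dimension of the space of linear maps $f:L\to L'$ with $af+fa=2\lambda_t(a)f$ for $a\in\I$. The kernel and image of such a map are submodules. So a non-zero $f$ is invertible, and $f^{-1}$ satisfies the same equation. If $g:L\to L''$ is another non-zero solution, then $gf^{-1}$ is an isomorphism of $B$-modules. By Schur's lemma at most one arrow leaves each vertex, and an arrow $L\to L'$ comes with an arrow $L'\to L$. The connected components are therefore points, loops and oriented cycles of length two, and these give the three algebras.
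\end{proof}

\subsection{The remaining block}

Let $*$ be the anti-automorphism of $A$ which fixes $J$. For a simple $B$-module $S$, let $S^\vee$ be the vertex dual to $S$. It is determined by the existence of a non-degenerate pairing $S^\vee\times S\to\kk$ with $\langle bs',s\rangle=\langle s',b^*s\rangle$ for $b\in B$. By Schur's lemma we can choose these pairings so that $\langle s,s'\rangle=\eta_S\langle s',s\rangle$. Here $\eta_S=-1$ if $S=S^\vee$ and its form is skew-symmetric, and $\eta_S=1$ otherwise.

\begin{prop}
A path of length two and color $0$ is zero unless it has the form $L\to S\to L$ with $\dim L=1<\dim S$. Fix a one-dimensional $L$ and write $Ep_L=\bigoplus_SS\otimes W_S$. The arrows of color $0$ from $L$ to $S$ and from $S^\vee$ to $L$ can be written as $\alpha_w$ and $\beta_w$, $w\in W_S$, so that the relations of color $0$ at $L$ are spanned by
$$\beta_{w'}\alpha_w+\eta_S\,\beta_w\alpha_{w'},\qquad w\in W_S,\ w'\in W_{S^\vee}.$$
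\end{prop}
\begin{proof}
By centrality, $p_{L'}EEp_L=p_{L'}Bp_L\,\R^{(0)}\R^{(0)}$. So the first assertion follows from Lemma~\ref{key}.

Let $\dim L=1$ and $c=p_L$, so that $cB=Bc=\kk c$. The character of $L$ is $*$-invariant, hence $c^*=c$. Thus $Ec=\R^{(0)}c$ and $cE=(Ec)^*$. The paths of length two and color $0$ from $L$ to $L$ span $cE\otimes_BEc$. By \eqref{quadratic}, applied to $A^{(0)}$, the relations among them are spanned by the tensors $v^*\otimes v$ with $v\in Ec$.

The lines $p_SS$ and $p_S^*S^\vee$ are dual to each other. Choose vectors $u,u'$ in them with $\langle u',u\rangle=1$, and put $\alpha_w=u\otimes w$ and $\beta_{w'}=(u'\otimes w')^*$ for $w\in W_S$, $w'\in W_{S^\vee}$. In $cE\otimes_BEc$ we then have
$$(s'\otimes w')^*\otimes(s\otimes w)=\langle s',s\rangle\,\beta_{w'}\otimes\alpha_w\qquad(s\in S,\ s'\in S^\vee),$$
while components belonging to non-dual simple modules have zero tensor product. Polarizing $v^*\otimes v$ gives the stated relations.
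\end{proof}

Thus in $\mathcal A$ the cycles $L\to S\to L$ of color $0$ span $\Lambda^2(W_S)$ if $S$ has a symmetric form, $\operatorname{Sym}^2(W_S)$ if $S$ has a skew-symmetric form, and $W_S\otimes W_{S^\vee}$ if $S\neq S^\vee$. These are the three families of \cite[Proposition 4.16]{KS}.

\end{document}
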